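\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Spatial central configurations for arbitrary masses]{The number of spatial central configurations for arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give lower bounds for the number of central configurations of the Newtonian $n$-body problem which hold for all positive masses, with no non-degeneracy assumption. Once $n$ exceeds an absolute constant, there are at least $\frac{1}{10}\,n!\log\log n$ non-planar central configurations in $\R^3$. Only one, together with its mirror image, was known to exist in general. In the plane we obtain $(2-o(1))\,n!$ central configurations, so that Palmore's Morse-theoretic bound holds unconditionally for large $n$.
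\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of central configurations of $n$ point masses in $\R^d$, counted up to orientation preserving similarity. The definitions are recalled in Section \ref{basic}. These configurations give rise to the self-similar solutions of the $n$-body problem, and we refer to \cite{alcasa,moelec} for background.

The collinear and planar cases have a long history. Moulton \cite{moulto} proved that any positive masses have exactly $n!/2$ collinear central configurations in the plane. If all planar central configurations of the given masses are non-degenerate, Palmore \cite{palmo1} showed by Morse theory that there are at least $(3n-4)(n-1)!/2$ of them, and McCord \cite{mccord} raised this to $\frac{n!}{2}(1+\sum_{j=3}^n\frac{1}{j})$. Degenerate central configurations do exist, and in their presence the Morse inequalities do not count distinct critical points. Lusternik--Schnirelmann theory does, but its bounds are limited by the dimension, which is linear in $n$.

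In $\R^3$ there is a further difficulty. Pacella \cite{pacell} and Merkel \cite{merkel} obtained Morse inequalities, but the critical points counted by them may well be planar. For $n\geq 4$ the minimum is not planar, as was shown by Pacella for equal masses and by Moeckel \cite{moecke} in general. Many other examples are known when the masses have symmetries, see for instance \cite{moczgl,moesim,montal}. For arbitrary masses, however, Asselle and Portaluri \cite[\S 1]{asspor} point out that it is not known whether there is more than one non-planar central configuration. We answer this question for all large $n$.

\begin{theorem}\label{thmA}
There is an absolute constant $n_0$ such that for $n\geq n_0$ any positive masses $m_1,\ldots,m_n$ have at least
\[
\frac{1}{10}\,n!\,\log\log n
\]
classes of non-planar central configurations in $\R^3$.
\end{theorem}

If mirror images are identified, the bound has to be divided by $2$. In either case the non-planar configurations eventually outnumber the collinear ones by any given factor. The same proof works in the plane.

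\begin{theorem}\label{thmB}
There are absolute constants $n_0$ and $C$ such that for $n\geq n_0$ any positive masses $m_1,\ldots,m_n$ have at least $(\frac{3}{2}-Cn^{-1/2})\,n!$ classes of non-collinear central configurations in $\R^2$. In particular, for large $n$ they have more than $(3n-4)(n-1)!/2$ classes of planar central configurations.
\end{theorem}

We have not computed $n_0$, and the value produced by our estimates would be very large. The theorems therefore say nothing about small $n$. Theorem \ref{thmB} also stays below McCord's bound for non-degenerate masses.

Our method is to arrange almost all bodies in a nearly straight chain, in a prescribed order, and to put a few light bodies on a ring around it, in a prescribed cyclic order. Theorem \ref{existence} states that every such arrangement is realized. Continuation from massless bodies is a classical way of finding central configurations, see in particular Xia \cite{xia}. It requires the additional masses to lie below a threshold which depends on the other masses, and so it only reaches special open sets of masses. Our main task is to show that a relative mass of about $n^{-1/2}$ is always small enough, however the masses in the chain are distributed. Bodies as light as this are available in every system.

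The chain is kept straight by a quantitative, non-linear version of the maximum principle which Conley used to determine the Morse index of the collinear critical orbits, see \cite{pacell} and the $45^\circ$-theorem in \cite{moecke}. The ring is controlled by convexity in the squared distances, compare \cite{albche,moelec}, and by a cluster argument in the spirit of Shub's lemma \cite{shub}. Existence then follows from the homotopy invariance of the Brouwer degree.

Section \ref{basic} sets up the notation and gives energy estimates for collinear configurations. In Section \ref{libration} we locate the circle of equilibria of a massless body around such a configuration. A deformation of the equations is introduced in Section \ref{deformation}, and its solutions are estimated in Sections \ref{chain} and \ref{ring}. We compute the degree in Section \ref{degree}, and derive Theorems \ref{thmA} and \ref{thmB} in Section \ref{counting}.

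\section{Basic definitions and properties of central configurations}
\label{basic}

Let $d\in\{2,3\}$ and $m_1,\ldots,m_n>0$. Distinct points $q_1,\ldots,q_n\in\R^d$ with distances $r_{ij}$ and center of mass $\bar q$ form a \emph{central configuration} if there is a $\lambda>0$ with
\[
\sum_{j\neq i}m_j\,\frac{q_i-q_j}{r_{ij}^3}=\lambda\,(q_i-\bar q)\qquad\mbox{for all }i.
\]
A unique rescaling makes $\lambda$ equal to the total mass, and the equations become
\begin{equation}\label{cc}
F_i:=\sum_{j\neq i}m_j\,(r_{ij}^{-3}-1)(q_i-q_j)=0 .
\end{equation}
So we have to count the solutions of (\ref{cc}) up to orientation preserving isometry. They do not change if all masses are multiplied by the same number. Every configuration, central or not, satisfies
\begin{equation}\label{momenta}
\sum_i m_iF_i=0\qquad\mbox{and}\qquad\sum_i m_i\,q_i\wedge F_i=0 .
\end{equation}
We write $K(v)=v/|v|^3$, and note the elementary inequality
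\begin{equation}\label{kernel}
|K(v)-K(v')|\leq\frac{4\,|v-v'|}{\min(|v|,|v'|)^3}.
\end{equation}

Set aside the $\lceil\sqrt n\,\rceil+1$ heaviest bodies, breaking ties arbitrarily, and call the other bodies \emph{light}.

\begin{definition}
An \emph{arrangement} consists of a set $S$ of $k$ light bodies, a linear order of the bodies outside $S$, and the following data.
\begin{enumerate}
\item For $d=3$, a cyclic order of $S$. Here we require $3\leq k\leq(\log n)^{1/4}$.
\item For $d=2$, an injective map $S\to\{\pm1\}$. Here $k\in\{1,2\}$.
\end{enumerate}
The bodies outside $S$ form the \emph{chain}. The \emph{opposite} arrangement is obtained by reversing the linear order together with the cyclic order, or together with the signs.
\end{definition}

From now on $n$ is larger than a suitable absolute constant. We write $A\lesssim B$ if $A\leq(\log n)^CB$ with an absolute constant $C$. In particular, $C$ depends neither on the masses nor on the arrangement.

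Fix an arrangement. We label the chain $1,\ldots,N$ in its given order, where $N=n-k$, and use the letters $i,j,l$ for its bodies. The bodies of $S$ are labelled $N+1,\ldots,n$, following the cyclic order if $d=3$, and are denoted by $a,b,c$. We normalize the masses by $m_1+\cdots+m_N=1$ and put
\[
\mu=1-\max_i m_i,\qquad\sigma=\sum_{a\in S}m_a,\qquad\varepsilon=\frac{\sigma}{\mu}.
\]
The number $\mu$ can be arbitrarily small. But every light body has mass at most $\mu/\sqrt n$, so that
\begin{equation}\label{small}
\sigma\leq\varepsilon\lesssim n^{-1/2}.
\end{equation}

For $u,v\in\R^N$ let $\langle u,v\rangle=\sum m_iu_iv_i$, with norm $\|\cdot\|$, and write $u_{ij}=u_j-u_i$. Then
\begin{equation}\label{pairs}
\sum_{i<j}m_im_j\,u_{ij}v_{ij}=\langle u,v\rangle-\langle u,1\rangle\langle v,1\rangle .
\end{equation}
The same notation is used for vector valued $u,v$, and (\ref{pairs}) holds for any bilinear product. Let $\varphi(r)=1/r+r^2/2$ and
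\[
X=\{x\in\R^N\,|\,x_1<\cdots<x_N,\ \langle x,1\rangle=0\},
\]
and define $f:X\to\R$ by
\[
f(x)=\sum_{i<j}m_im_j\,\varphi(x_{ij})=\sum_{i<j}\frac{m_im_j}{x_{ij}}+\frac{\|x\|^2}{2}.
\]
This function has compact sublevel sets and a positive definite Hessian. Its unique critical point $x^0$ is Moulton's configuration, and it satisfies
\begin{equation}\label{moulton}
x^0_j=\sum_{i<j}\frac{m_i}{(x^0_{ij})^2}-\sum_{i>j}\frac{m_i}{(x^0_{ij})^2}.
\end{equation}
We write $f_0=f(x^0)$.

\begin{lemma}\label{energy}
We have $\mu/2\leq f_0\lesssim\mu$.
\end{lemma}

\begin{proof}
The lower bound follows from $\varphi\geq1$ and
\begin{equation}\label{pairmass}
\sum_{i<j}m_im_j=\frac12\Big(1-\sum_im_i^2\Big)\geq\frac{\mu}{2}.
\end{equation}
For the upper bound we construct a configuration in the given order, which can afterwards be translated into $X$. Put a heaviest body $l$ at $0$. For $j\neq l$ let $\ell_j=(m_j/\mu+1/n)/2$, so that $\sum\ell_j\leq1$. Put the bodies $j<l$ at the midpoints of consecutive intervals of length $\ell_j$ in $[-2,-1]$, and do the same in $[1,2]$ for $j>l$. The quadratic part of $f$ is then at most $2\mu$, and the pairs containing $l$ contribute at most $\mu$ to the other part. For $i\neq l$ the convexity of $1/|t|$ on each half-line gives
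\[
\sum_{j\neq i,l}\frac{m_j}{|x_{ij}|}\leq2\mu\sum_{j\neq i,l}\frac{\ell_j}{|x_{ij}|}\leq4\mu\int_{1/(4n)}^4\frac{dt}{t}\lesssim\mu .
\]
Multiplying by $m_i$ and summing over $i$ gives the result.
\end{proof}

Let $R=4(f_0/\mu)^{1/2}$, so that $1\leq R\lesssim1$. The \emph{core} of $x\in X$ is the set $Z(x)=\{j\,|\,|x_j|\leq R\}$.

\begin{lemma}\label{core}
Let $x\in X$ satisfy $f(x)\leq2f_0$. Then $\|x\|^2\leq\mu R^2/4$, the core has mass at least $3/4$, and for $p=1,2$ we have
\[
\sum_{i<j,\ i,j\in Z(x)}m_im_j\,x_{ij}^p\gtrsim\mu .
\]
\end{lemma}

\begin{proof}
We have $\|x\|^2\leq4f_0=\mu R^2/4$, so the bodies outside the core have total mass at most $\mu/4$. By (\ref{pairmass}), the sum $M$ of $m_im_j$ over the pairs in the core is at least $\mu/4$. The sum of $m_im_j/x_{ij}$ over these pairs is at most $2f_0$. Jensen's inequality for $t\mapsto t^{-p}$ now bounds the sum in the statement from below by $M^{p+1}/(2f_0)^p\gtrsim\mu$.
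\end{proof}

\section{The libration circle of a collinear configuration}
\label{libration}

We place $x^0$ on the axis $\R e_1\subset\R^d$. A massless body is in equilibrium at the critical points of
\[
\Phi(y)=\sum_jm_j\,\varphi(|y-x^0_je_1|)=\sum_j\frac{m_j}{|y-x^0_je_1|}+\frac{|y|^2+\|x^0\|^2}{2}.
\]
This restricted problem was studied by Palmore \cite{palmo2}. We need to know that it has a solution whose distance from the axis is bounded below independently of the masses.

For $y=(u,y')\in\R\times\R^{d-1}$ write
\[
\rho=|y'|,\qquad t=|y|^2,\qquad w=(u,t).
\]
Then $s_j=|y-x^0_je_1|^2=t-2ux^0_j+(x^0_j)^2$ is an affine function of $w$. Hence $\Phi$ is a function of $w$ on the convex set $\{t>u^2\}$, with Hessian
\begin{equation}\label{hessian}
(\dot u,\dot t)\ \longmapsto\ \frac34\sum_jm_j\,s_j^{-5/2}\,(\dot t-2x^0_j\dot u)^2 .
\end{equation}
In particular, $\Phi$ is strictly convex in $w$. Define
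\[
\beta=\frac{1}{2000\,(R+2)^2\log^2(20n)},
\]
and notice that $\beta\gtrsim1$.

\begin{proposition}\label{offaxis}
The function $\Phi$ has a critical point $w^0=(u^0,t^0)$ with $t^0\leq3$, whose distance $\rho^0$ from the axis is greater than $\beta$.
\end{proposition}

\begin{proof}
Let $y$ minimize $\Phi$ on the closed set $\{\rho\geq\beta\}$. Comparison with a point with $u=0$ and $\rho=1$ shows that $t\leq3$. We assume that $y$ has $\rho=\beta$ and derive a contradiction. Put
\[
u_j=x^0_j-u,\qquad r_j=(u_j^2+\beta^2)^{1/2},\qquad\nu_j=m_j/r_j^3,\qquad\nu=\sum_j\nu_j .
\]
In the coordinates $(u,\rho)$ we have $\partial_\rho\Phi\geq0$ and $\partial_u\Phi=0$ at $y$. This means that $\nu\leq1$ and $\sum\nu_ju_j=-u$, and therefore
\begin{equation}\label{balance}
x^0_j=(1-\nu)\,u_j+\sum_i\nu_i\,u_{ij}.
\end{equation}

The bodies with $|u_j|<10\beta$ have total mass at most $(11\beta)^3\nu<1/4$. After a reflection if necessary, the bodies of $Z(x^0)$ with $u_j\geq10\beta$ thus have total mass at least $1/4$. They satisfy $r_j\leq R+2$ and $u_j\geq r_j/2$, so
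\begin{equation}\label{gain}
\Gamma:=\sum_{u_j\geq10\beta}\nu_ju_j\geq\frac{1}{8(R+2)^2}.
\end{equation}

Let $B=\{j\,|\,0<u_j\leq5\beta\}$ and $\nu_B=\sum_{j\in B}\nu_j$. Remove from $[\beta,2\beta]$ all points within $\beta/(4n)$ of one of $u_1,\ldots,u_N$. The remaining set has measure at least $\beta/2$, and for $j\in B$ the integral of $1/|u_j-s|$ over it is at most $2\log(20n)$. It therefore contains a point $s$ with
\begin{equation}\label{cut}
\sum_{j\in B}\frac{\nu_j}{|u_j-s|}\leq\frac{4\,\nu_B\log(20n)}{\beta}.
\end{equation}
Now equate (\ref{moulton}) and (\ref{balance}), multiply by $\nu_j$, and sum over all $j$ with $u_j>s$. Since $(1-\nu)u_j\geq0$ for these $j$, we get
\begin{equation}\label{sumA}
\sum_{i<j,\ u_j>s}\nu_i\nu_jA_{ij}\leq0,\qquad\mbox{where}\quad
A_{ij}=\left\{\begin{array}{ll}u_{ij}-r_i^3/u_{ij}^2&\mbox{if }u_i<s,\\[3pt]
(r_j^3-r_i^3)/u_{ij}^2&\mbox{if }u_i>s.\end{array}\right.
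\end{equation}

If $u_i>s$, then $r_j^3-r_i^3\geq u_j^3-u_i^3\geq u_{ij}^3$, so $A_{ij}\geq u_{ij}>0$. If $u_i<s$ and $u_{ij}>r_i$, then $A_{ij}\geq u_{ij}-r_i>0$. The condition $u_{ij}>r_i$ holds if $u_i\leq0$, because $u_j>\beta$. It also holds if $0<u_i<s$ and $u_j>5\beta$, because then $r_i<3\beta<u_{ij}$. So $A_{ij}$ is positive unless $i,j\in B$ and $u_i<s<u_j$, and in that case
\[
A_{ij}\geq-\frac{27\beta^3}{u_{ij}^2}\geq-\frac{7\beta^3}{|u_i-s|\,|u_j-s|}.
\]
The same estimates show that $A_{ij}\geq u_j-5\beta\geq u_j/2$ for $i\in B$ and $u_j\geq10\beta$.

The sum (\ref{sumA}) contains the pair $(1,N)$, so it is positive if $B$ is empty. Otherwise (\ref{cut}) and $\nu_B\leq1$ show that it is at least
\[
\nu_B\Big(\frac{\Gamma}{2}-112\,\beta\log^2(20n)\Big),
\]
which is positive by (\ref{gain}) and the choice of $\beta$. Both cases contradict (\ref{sumA}).
\end{proof}

For the rest of the paper let
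\[
\eta=n^{-1/4},\qquad D=\{w\,|\,|w-w^0|<\eta\},\qquad T=\{y\in\R^d\,|\,w(y)\in D\}.
\]
As $n$ is large, we have $|y|\leq2$ and $\rho\geq\beta/2$ on $T$. For $d=2$ the set $T$ consists of two discs, one on each side of the axis. For $d=3$ it is a solid torus with coordinates $(w,\vartheta)$, where $\vartheta$ is the angle around the axis. The coordinate vector fields are
\begin{equation}\label{fields}
\partial_u=(1,-uy'/\rho^2),\qquad\partial_t=(0,y'/(2\rho^2)),\qquad\partial_\vartheta=e_1\times y .
\end{equation}
They are bounded and Lipschitz on $T$, with constants $\lesssim1$.

\begin{lemma}\label{convex}
For $w,\tilde w\in D$ we have $\mu\,|w-\tilde w|\lesssim|\nabla_w\Phi(w)-\nabla_w\Phi(\tilde w)|$.
\end{lemma}

\begin{proof}
On $D$ we have $s_j\leq(R+2)^2$ for $j\in Z(x^0)$. So the form (\ref{hessian}) is $\gtrsim Q$, where $Q=\sum_{j\in Z(x^0)}m_j(\dot t-2x^0_j\dot u)^2$. By Lemma \ref{core},
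\[
Q\geq4\dot u^2\sum_{i<j,\ i,j\in Z(x^0)}m_im_j\,(x^0_{ij})^2\gtrsim\mu\,\dot u^2
\qquad\mbox{and}\qquad\tfrac34\,\dot t^2\leq2Q+8R^2\dot u^2 .
\]
Hence the eigenvalues of the Hessian are $\gtrsim\mu$ on the convex set $D$.
\end{proof}

\section{A deformation of the equations}
\label{deformation}

We write the positions of the chain as $q_i=(x_i,z_i)\in\R\times\R^{d-1}$, and those of the bodies in $S$ as $y_a\in T$. For $d=3$ the point $y_a$ has coordinates $(w_a,\vartheta_a)$, and $\alpha_{ab}\in[0,\pi]$ denotes the distance between $\vartheta_a$ and $\vartheta_b$ on the circle. For $d=2$ we let $y_a$ be the point with coordinates $w_a$ on the side given by the arrangement, and everything involving $\vartheta$ is to be omitted.

To remove translations and rotations we impose the linear conditions
\[
\sum_im_iq_i=0,\qquad z_1=z_N,\qquad\vartheta_{N+1}=0 .
\]
We also use an auxiliary unknown $\omega\in\{0\}\times\R^{d-1}$. In the resulting vector space of all $(x,z,\omega,w,\vartheta)$, let $\mathcal U$ be the open set defined by the following conditions.
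\begin{enumerate}
\item[(U1)] $x\in X$ and $f(x)<2f_0$.
\item[(U2)] $|z_{i+1}-z_i|<\eta\,(x_{i+1}-x_i)$ for all $i<N$.
\item[(U3)] $w_a\in D$ for all $a\in S$.
\item[(U4)] $0=\vartheta_{N+1}<\cdots<\vartheta_n<2\pi$, and $|w_a-w_b|<\alpha_{ab}$ for all $a\neq b$.
\end{enumerate}

Let us record three consequences. By (U2), the polygon with vertices $q_1,\ldots,q_N$ is the graph of an $\eta$-Lipschitz function. Since $\sum m_iz_i=0$ and $\|x\|\leq R$, it lies in
\[
\mathcal N=\{(p_1,p')\in\R\times\R^{d-1}\,|\,|p'|\leq\eta\,(|p_1|+R)\}.
\]
Treating the cases $|p_1|\geq4$ and $|p_1|\leq4$ separately, we see that
\begin{equation}\label{apart}
|p-y|\gtrsim1+|p_1|\qquad\mbox{for all }p\in\mathcal N,\ y\in T.
\end{equation}
Next, for $d=3$ we have $r_{ab}^2=(u_a-u_b)^2+(\rho_a-\rho_b)^2+4\rho_a\rho_b\sin^2(\alpha_{ab}/2)$, so (U4) gives
\begin{equation}\label{angles}
\alpha_{ab}\lesssim r_{ab}\lesssim\alpha_{ab}.
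\end{equation}
Finally, let $\chi(s)=\int_0^s(1+v^2)^{-2}\,dv$ and
\[
P=(P_1,P')=\sum_im_i\,\chi(x_i)\,q_i=\sum_{i<j}m_im_j\,(\chi(x_j)-\chi(x_i))\,q_{ij}.
\]
Since $\chi$ is increasing and $\chi'\gtrsim1$ on $[-R,R]$, Lemma \ref{core} and (U2) give
\begin{equation}\label{vectorP}
P_1\gtrsim\mu\qquad\mbox{and}\qquad|P'|\leq\eta P_1 .
\end{equation}

We now split the expressions in (\ref{cc}). Define
\begin{eqnarray*}
F^0_i&=&\sum_{j\leq N,\ j\neq i}m_j\,(r_{ij}^{-3}-1)(q_i-q_j),\\
G(p)&=&\sum_{a\in S}m_a\,(|p-y_a|^{-3}-1)(p-y_a),\\
E(y)&=&\sum_{j\leq N}m_j\,\varphi(|y-q_j|)-\Phi(y)+\frac12\sum_{b\in S}m_b\,|y-y_b|^2,\\
V_a(y)&=&\sum_{b\in S,\ b\neq a}\frac{m_b}{|y-y_b|}.
\end{eqnarray*}
Derivatives of $E$ and $V_a$ refer to $y$, with the positions of the bodies held fixed. Then
\[
F_i=F^0_i+G(q_i)\qquad\mbox{and}\qquad F_a=-\nabla(\Phi+E+V_a)(y_a).
\]
For $\tau\in[0,1]$ we consider the following equations on $\mathcal U$.
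\begin{enumerate}
\item[(E1)] The vector $F^0_i+\tau G(q_i)-\chi(x_i)\,\omega$ does not depend on $i\leq N$.
\item[(E2)] $\nabla_w\Phi(w_a)+\tau\,\nabla_w(E+V_a)(y_a)=0$ for all $a\in S$.
\item[(E3)] The number $\partial_\vartheta(\tau E+V_a)(y_a)$ does not depend on $a\in S$.
\end{enumerate}
They describe the zeros of a smooth family of maps
\[
\mathcal F_\tau:\mathcal U\longrightarrow\big((\R^d)^N/\R^d\big)\times(\R^2)^k\times\big(\R^k/\R\big),
\]
where the last factor is absent for $d=2$. The variables $x,z,\omega$ account for $(N-1)+(d-1)(N-2)+(d-1)=d(N-1)$ dimensions, so source and target have the same dimension.

\begin{lemma}\label{recover}
Every zero of $\mathcal F_1$ gives a solution of $(\ref{cc})$.
\end{lemma}

\begin{proof}
By (E1) there is a $v\in\R^d$ with $F_i=v+\chi(x_i)\omega$ for all $i\leq N$. If $d=2$, then $F_a=0$ by (E2). If $d=3$, then (E2) and (E3) give $F_a=\gamma\,(e_1\times y_a)/\rho_a^2$ with $\gamma$ independent of $a$, and the second identity in (\ref{momenta}) reads
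\[
P\times\omega+\gamma\sum_am_a\,(1,-u_ay_a'/\rho_a^2)=0 .
\]
Take the scalar product with $P$. By (\ref{vectorP}) we have $P_1-u_aP'\cdot y'_a/\rho_a^2\geq P_1(1-4\eta/\beta)>0$ for each $a$. So $\gamma=0$, and again $F_a=0$. In both cases (\ref{momenta}) now gives $P\wedge\omega=0$. As $P_1>0$, it follows that $\omega=0$, and the first identity in (\ref{momenta}) gives $v=0$.
\end{proof}

\begin{remark}
The term $\chi(x_i)\omega$ absorbs the torque on the chain during the deformation. We have chosen $\chi'$ to decay at the same rate as the derivative of $r^{-3}$. Because of this, no bound for the length of the chain is needed in Proposition \ref{straight}.
\end{remark}

\section{Estimates for the chain}
\label{chain}

In this section and the next we fix $\tau\in[0,1]$ and a zero of $\mathcal F_\tau$ in $\mathcal U$. All constants are independent of these choices.

\begin{lemma}\label{torque}
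We have $|\omega|\lesssim\tau\sigma$.
\end{lemma}

\begin{proof}
Applying (\ref{momenta}) to the chain alone gives $\sum m_i\,q_i\wedge F^0_i=0$. By (E1) and (\ref{pairs}) we get
\[
P\wedge\omega=\tau\sum_{i<j}m_im_j\,q_{ij}\wedge(G(q_j)-G(q_i)).
\]
From (\ref{kernel}) and (\ref{apart}) we have $|G(q_j)-G(q_i)|\lesssim\sigma r_{ij}$, and $r_{ij}\leq2x_{ij}$. Hence $P_1|\omega|\lesssim\tau\sigma\|x\|^2\lesssim\tau\sigma\mu$, and (\ref{vectorP}) gives the result.
\end{proof}

\begin{proposition}\label{straight}
For all $i<j$ we have $|z_{ij}|\lesssim\tau\varepsilon\,x_{ij}$.
\end{proposition}

\begin{proof}
Fix a unit vector $e\in\R^{d-1}$. Let $\theta_+$ be the largest and $\theta_-$ the smallest of the slopes $e\cdot(z_{l+1}-z_l)/(x_{l+1}-x_l)$. Since $z_1=z_N$, we have $\theta_-\leq0\leq\theta_+$. It is therefore enough to prove that $\theta_+-\theta_-\lesssim\tau\varepsilon$.

Let $\theta$ be one of $\theta_\pm$, attained on the edge from $q_l$ to $q_{l+1}$. Consider the linear form $h(p)=e\cdot p'-\theta p_1$, and write $h_j=h(q_j)$ and $h_a=h(y_a)$. The sequence $h_1,\ldots,h_N$ is monotone, and $h_l=h_{l+1}$. For $j\neq l,l+1$ and $a\in S$ put
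\[
\Delta_j=r_{l+1,j}^{-3}-r_{lj}^{-3},\qquad\Delta_a=r_{l+1,a}^{-3}-r_{la}^{-3},\qquad\Delta=\chi(x_{l+1})-\chi(x_l).
\]
Applying $h$ to (E1) for $i=l+1$ and $i=l$ and subtracting, we obtain
\begin{equation}\label{maxprin}
\sum_{j\neq l,l+1}m_j\,\Delta_j\,(h_l-h_j)=\Delta\,(e\cdot\omega)-\tau\sum_am_a\,\Delta_a\,(h_l-h_a).
\end{equation}

Parametrize the edge as $p(s)$, where $s\in[x_l,x_{l+1}]$ is the first coordinate. Then $p(s)-q_j=(s-x_j)(1,\zeta)$ and $dp/ds=(1,\tilde\zeta)$ with $|\zeta|,|\tilde\zeta|\leq\eta$, so
\[
\frac{d}{ds}\,|p(s)-q_j|^{-3}=-\frac{3\,\mathrm{sign}(s-x_j)}{(s-x_j)^4}\cdot\frac{1+\zeta\cdot\tilde\zeta}{(1+|\zeta|^2)^{5/2}} .
\]
Thus $\Delta_j<0$ for $j<l$ and $\Delta_j>0$ for $j>l+1$. By monotonicity, the terms on the left of (\ref{maxprin}) are all non-negative or all non-positive.

For $j$ in the core $Z=Z(x)$ the above derivative has absolute value $\gtrsim\chi'(s)$, so $|\Delta_j|\gtrsim\Delta$. On the other hand, (\ref{apart}) shows that the derivative of $|p(s)-y_a|^{-3}$ has absolute value $\lesssim\chi'(s)$, so $|\Delta_a|\lesssim\Delta$. We divide (\ref{maxprin}) by $\Delta$ and use Lemma \ref{torque} and $|h_a|\lesssim1$ to get
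\[
\sum_{j\in Z}m_j\,|h_j-h_l|\lesssim\tau\sigma\,(1+|h_l|).
\]
The core has mass at least $3/4$, and $|h_j|\lesssim1$ on it. Hence $|h_l|\lesssim1+\sigma|h_l|$, which by (\ref{small}) implies $|h_l|\lesssim1$. It follows that
\[
\sum_{i<j,\ i,j\in Z}m_im_j\,|e\cdot z_{ij}-\theta x_{ij}|\leq\sum_{j\in Z}m_j\,|h_j-h_l|\lesssim\tau\sigma .
\]
This holds for both $\theta_+$ and $\theta_-$, and the triangle inequality gives
\[
(\theta_+-\theta_-)\sum_{i<j,\ i,j\in Z}m_im_j\,x_{ij}\lesssim\tau\sigma .
\]
By Lemma \ref{core} the sum is $\gtrsim\mu$, which finishes the proof.
\end{proof}

The displacement along the axis is controlled by the convexity of $f$.

\begin{proposition}\label{close}
We have
\[
f(x)-f_0\lesssim\tau^2\varepsilon^2\mu\qquad\mbox{and}\qquad\sum_jm_j\,|q_j-x^0_je_1|\lesssim\tau\sigma .
\]
\end{proposition}

\begin{proof}
Let $\theta=\max_{i<j}|z_{ij}|/x_{ij}$, so that $\theta\lesssim\tau\varepsilon$. Put $c_{ij}=(x_{ij}/r_{ij})^3\in[1-2\theta^2,1]$ for $i<j$, and $g_i=\tau\,G(q_i)\cdot e_1$. By (\ref{apart}) we have $|G(q_i)|\lesssim\sigma(1+|q_i|)$, so $\|g\|\lesssim\tau\sigma$. We regard the $c_{ij}$ and $g_i$ as constants, and define $\tilde f:X\to\R$ by
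\[
\tilde f(v)=\sum_{i<j}\frac{c_{ij}\,m_im_j}{v_{ij}}+\frac{\|v\|^2}{2}-\langle g,v\rangle .
\]
The first coordinate of (E1) says that $x$ is a critical point of $\tilde f$. Let $\xi=x-x^0$. Since $\tilde f(v)-\|v\|^2/2$ is convex, we get $\tilde f(x)+\|\xi\|^2/2\leq\tilde f(x^0)$. Furthermore,
\[
\tilde f(x^0)\leq f_0-\langle g,x^0\rangle\qquad\mbox{and}\qquad\tilde f(x)\geq f(x)-4\theta^2f_0-\langle g,x\rangle .
\]
Using $\langle g,\xi\rangle\leq\|g\|^2+\|\xi\|^2/4$ we arrive at
\[
f(x)-f_0+\frac{\|\xi\|^2}{4}\leq4\theta^2f_0+\|g\|^2\lesssim\tau^2\varepsilon^2\mu .
\]
This proves the first statement.

Now let $\delta_j=q_j-x^0_je_1=(\xi_j,z_j)$. We have $f(x)\geq f_0$, and $\|z\|\leq\theta\|x\|$ by (\ref{pairs}). Therefore $\|\delta\|\lesssim\tau\varepsilon\sqrt\mu$. If $l$ is a heaviest body, then $\sum m_j\delta_j=0$ and the Cauchy--Schwarz inequality give
\[
\sum_jm_j|\delta_j|\leq2\sum_{j\neq l}m_j|\delta_j|\leq2\sqrt\mu\,\|\delta\|\lesssim\tau\varepsilon\mu=\tau\sigma .\qedhere
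\]
\end{proof}

\begin{corollary}\label{error}
For $y,\tilde y\in T$ we have $|\nabla E(y)|\lesssim\sigma$ and $|\nabla E(y)-\nabla E(\tilde y)|\lesssim\sigma\,|y-\tilde y|$.
\end{corollary}

\begin{proof}
Both the chain and $x^0$ have center of mass $0$, so
\[
\nabla E(y)=\sum_jm_j\big(K(y-x^0_je_1)-K(y-q_j)\big)+\sum_bm_b\,(y-y_b).
\]
The second sum clearly satisfies both estimates. In the first sum, write the $j$-th difference as the integral of $DK(y-p)$ along the path which runs on the axis from $x^0_je_1$ to $x_je_1$, and then straight to $q_j$. This path lies in $\mathcal N$ and has length at most $2|q_j-x_j^0e_1|$. On the set $\{|v|\geq r\}$ the map $DK$ is bounded by $O(r^{-3})$ and has Lipschitz constant $O(r^{-4})$. The claim now follows from (\ref{apart}) and Proposition \ref{close}.
\end{proof}

\section{Estimates for the light bodies}
\label{ring}

The masses in $S$ may differ by arbitrarily large factors, so we cannot expect a uniform lower bound for their distances. We estimate instead the quantities
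\[
\kappa_{ab}=\frac{m_a+m_b}{r_{ab}^3}.
\]

\begin{proposition}\label{stiff}
For all $a\neq b$ in $S$ we have $\kappa_{ab}\leq n^{1/8}\sigma$.
\end{proposition}

\begin{proof}
For $d=2$ the two bodies are on opposite sides of the axis, so $r_{ab}\geq\beta$ and the statement is clear. Let $d=3$, and fix $a\neq b$. The $k-1$ shells
\[
\{y\,|\,4^pr_{ab}<|y-y_a|\leq4^{p+1}r_{ab}\},\qquad p=0,\ldots,k-2,
\]
contain neither $y_a$ nor $y_b$, so one of them contains no body of $S$. Let $\varrho$ be its inner radius, let $A\subset S$ consist of the bodies at distance at most $\varrho$ from $y_a$, and let $m_A$ be their total mass. Then $a,b\in A$. We claim that
\begin{equation}\label{cluster}
\frac{m_A}{\varrho^3}\lesssim L:=\sigma+\sum_{b'\in S-A}\kappa_{ab'} .
\end{equation}

If $\alpha_{cc'}>1$ for some $c,c'\in A$, then $\varrho\gtrsim1$ by (\ref{angles}), and (\ref{cluster}) holds. Otherwise we can choose real representatives of the angles in $A$ with $|\vartheta_c-\vartheta_{c'}|=\alpha_{cc'}\leq1$. Let $\gamma$ be the common value in (E3), and put
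\[
\Theta(y)=\partial_\vartheta\Big(\tau E(y)+\sum_{b'\in S-A}\frac{m_{b'}}{|y-y_{b'}|}\Big).
\]
For $c\in A$, equation (E3) takes the form
\begin{equation}\label{angular}
\sum_{c'\in A,\ c'\neq c}m_{c'}\,\frac{\rho_c\rho_{c'}\sin(\vartheta_c-\vartheta_{c'})}{r_{cc'}^3}=\Theta(y_c)-\gamma .
\end{equation}
For $c\in A$ and $b'\in S-A$ we have $\frac34r_{ab'}\leq r_{cb'}\leq4$. So Corollary \ref{error}, together with (\ref{kernel}), (\ref{fields}) and (\ref{angles}), gives
\[
|\Theta(y_c)-\Theta(y_{c'})|\lesssim L\,\alpha_{cc'}\qquad\mbox{for }c,c'\in A .
\]
Let $\bar\vartheta=m_A^{-1}\sum_{c\in A}m_c\vartheta_c$. Multiplying (\ref{angular}) by $m_c(\vartheta_c-\bar\vartheta)$ and summing over $A$, we get
\[
\sum_{c<c'}m_cm_{c'}\,\frac{\rho_c\rho_{c'}\,\alpha_{cc'}\sin\alpha_{cc'}}{r_{cc'}^3}
=\frac{1}{m_A}\sum_{c<c'}m_cm_{c'}\,(\vartheta_c-\vartheta_{c'})(\Theta(y_c)-\Theta(y_{c'})),
\]
where both sums are over the pairs in $A$. Write $Q=\sum_{c<c'}m_cm_{c'}\alpha_{cc'}^2>0$. Since $r_{cc'}\leq2\varrho$, the left side is $\gtrsim Q/\varrho^3$. The right side is $\lesssim LQ/m_A$, and (\ref{cluster}) follows.

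We have $\kappa_{ab}\leq64^km_A/\varrho^3$, and $r_{ab'}>r_{ab}$ for all $b'\in S-A$. So there is an absolute constant $C$ such that, with $\Lambda=64^k(\log n)^C$,
\[
\kappa_{ab}\leq\Lambda\,\max\big(\{\sigma\}\cup\{\kappa_{ab'}\,|\,r_{ab'}>r_{ab}\}\big).
\]
There are fewer than $k^2$ pairs in $S$. Going through them in the order of decreasing distance, we obtain $\kappa_{ab}\leq\Lambda^{k^2}\sigma$ for each of them. As $k\leq(\log n)^{1/4}$, we have $k^2\log\Lambda=O((\log n)^{3/4})$, which is less than $\frac18\log n$ for large $n$.
\end{proof}

\begin{corollary}\label{meridian}
We have $|w_a-w^0|\lesssim\tau\,n^{-3/8}$ for all $a\in S$. If $d=3$, we also have $|w_a-w_b|\lesssim\tau\,n^{-3/8}\,\alpha_{ab}$ for all $a\neq b$.
\end{corollary}

\begin{proof}
Let
\[
H_a=\nabla(E+V_a)(y_a)=\nabla E(y_a)-\sum_{c\neq a}m_c\,K(y_a-y_c).
\]
Corollary \ref{error} and Proposition \ref{stiff} give $|H_a|\lesssim n^{1/8}\sigma$. Using (\ref{kernel}), they also give
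\begin{eqnarray*}
|H_a-H_b|&\leq&|\nabla E(y_a)-\nabla E(y_b)|+\Big(\kappa_{ab}+4\sum_{c\neq a,b}(\kappa_{ac}+\kappa_{bc})\Big)\,r_{ab}\\
&\lesssim&n^{1/8}\sigma\,r_{ab}.
\end{eqnarray*}
By (E2), the components of $\nabla_w\Phi(w_a)$ are the scalar products of $-\tau H_a$ with the vector fields $\partial_u$ and $\partial_t$ of (\ref{fields}) at $y_a$. Therefore
\[
|\nabla_w\Phi(w_a)|\lesssim\tau\,n^{1/8}\sigma\qquad\mbox{and}\qquad|\nabla_w\Phi(w_a)-\nabla_w\Phi(w_b)|\lesssim\tau\,n^{1/8}\sigma\,r_{ab}.
\]
Now apply Lemma \ref{convex}, (\ref{small}) and (\ref{angles}).
\end{proof}

\section{The degree of the deformation}
\label{degree}

\begin{lemma}\label{compact}
There is a compact subset of $\mathcal U$ which contains the zeros of $\mathcal F_\tau$ for all $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
Recall that $\varepsilon\lesssim n^{-1/2}$, $\eta=n^{-1/4}$ and $f_0\geq\mu/2$. For large $n$, the results of Sections \ref{chain} and \ref{ring} show that every zero satisfies
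\[
f(x)\leq\tfrac32f_0,\qquad|z_{i+1}-z_i|\leq\tfrac{\eta}{2}\,(x_{i+1}-x_i),\qquad|\omega|\leq1,\qquad|w_a-w^0|\leq\tfrac{\eta}{2}.
\]
For $d=3$ it also satisfies $|w_a-w_b|\leq\alpha_{ab}/2$, and by Proposition \ref{stiff} and (\ref{angles}) we have $\alpha_{ab}\geq\alpha_0$ for some $\alpha_0>0$ depending only on the masses. These inequalities define a compact subset of $\mathcal U$.
\end{proof}

\begin{lemma}\label{start}
The map $\mathcal F_0$ has exactly one zero in $\mathcal U$, and its derivative there is invertible.
\end{lemma}

\begin{proof}
For $\tau=0$ our estimates force $\omega=0$, $z=0$, $x=x^0$ and $w_a=w^0$, and these values do solve (E1) and (E2). If $d=3$, consider
\[
W(\vartheta)=\sum_{a<b}\frac{m_am_b}{2\rho^0\sin((\vartheta_b-\vartheta_a)/2)} .
\]
Its partial derivatives are $m_a\,\partial_\vartheta V_a(y_a)$, and they add up to $0$. So (E3) holds if and only if they all vanish. The function $1/\sin(s/2)$ has positive second derivative on $(0,2\pi)$ and tends to infinity at both ends. Hence $W$ has a positive definite Hessian and exactly one critical point on the open simplex $0=\vartheta_{N+1}<\cdots<\vartheta_n<2\pi$. This gives the unique zero.

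Let $(\dot x,\dot z,\dot\omega,\dot w,\dot\vartheta)$ lie in the kernel of the derivative. The first coordinate of (E1) does not involve $z$ to first order, so $\dot x=0$ because the Hessian of $f$ is positive definite. In the same way (E2) gives $\dot w=0$, and then (E3) gives $\dot\vartheta=0$.

The remaining step is Conley's argument. Let $e\in\R^{d-1}$ be a unit vector and $\zeta_i=e\cdot\dot z_i$. Define a linear map $\Omega$ on $\R^N$ by
\[
(\Omega v)_i=\sum_{j\neq i}m_j\,(|x^0_{ij}|^{-3}-1)(v_i-v_j).
\]
It is symmetric with respect to $\langle\cdot,\cdot\rangle$, and $\Omega x^0=0$. The linearization of (E1) says that $(\Omega\zeta)_i-\chi(x^0_i)\,e\cdot\dot\omega$ is independent of $i$. Pairing with $x^0$ gives $P_1\,e\cdot\dot\omega=0$, so $e\cdot\dot\omega=0$. Now let $\theta$ be the largest of the slopes $(\zeta_{l+1}-\zeta_l)/(x^0_{l+1}-x^0_l)$, attained at $l$, and put $h=\zeta-\theta x^0$. Then $\Omega h$ is constant, and as in (\ref{maxprin}) we get
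\[
\sum_{j\neq l,l+1}m_j\,\Delta_j\,(h_l-h_j)=0 .
\]
All terms are non-negative and no $\Delta_j$ vanishes, so $h$ is constant. Together with $\zeta_1=\zeta_N$ and $\langle\zeta,1\rangle=0$ this implies $\zeta=0$. Since $e$ was arbitrary, $\dot z=0$ and $\dot\omega=0$.
\end{proof}

\begin{theorem}\label{existence}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ and $d\in\{2,3\}$. For any positive masses and any arrangement there is a central configuration satisfying {\rm(U1)--(U4)}, and its affine span is $\R^d$.
\end{theorem}

\begin{proof}
By Lemma \ref{compact} we can choose a bounded open set with closure in $\mathcal U$ which contains the zeros of all $\mathcal F_\tau$. The Brouwer degree of $\mathcal F_\tau$ on this set is independent of $\tau$, and it is $\pm1$ by Lemma \ref{start}. So $\mathcal F_1$ has a zero, which is a central configuration by Lemma \ref{recover}.

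The affine span of the chain contains its center of mass $0$, and $q_N-q_1$ is a positive multiple of $e_1$. So the span contains the axis. The points $y_a$ are not on the axis, which settles the case $d=2$. For $d=3$ they have at least three different angles $\vartheta_a$, while a plane through the axis accounts for only two.
\end{proof}

\section{The number of central configurations}
\label{counting}

For each arrangement we choose one configuration as in Theorem \ref{existence}.

\begin{lemma}\label{distinct}
If the configurations of two arrangements are related by an orientation preserving isometry, then the arrangements are equal or opposite.
\end{lemma}

\begin{proof}
We keep our notation for the first arrangement, and write $\tilde S$ for the set of bodies outside the chain of the second. Let $g$ map the second configuration to the first, and let $\tilde e$ be the image of $e_1$ under its linear part. In the first configuration, the vector from a body of the first chain to a later one makes an angle of at most $\eta$ with $e_1$. The same holds for the second chain and $\tilde e$. The chains have at least two bodies in common, so $\tilde e$ makes an angle of at most $2\eta$ with $e_1$ or with $-e_1$.

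Suppose that $a\in S-\tilde S$. The bodies of $\tilde S$ are light, so their total mass is $\lesssim n^{-1/2}$, and there is a body $j\in Z(x)-\tilde S$. Both $a$ and $j$ belong to the second chain, so $y_a-q_j$ makes an angle of at most $3\eta$ with the axis. But this vector has length $\lesssim1$, and its component orthogonal to the axis has length at least $\beta/2-2\eta R\gtrsim1$. For large $n$ this is a contradiction. By symmetry we get $S=\tilde S$.

The two chains thus consist of the same bodies, and $g$ fixes their center of mass $0$. The linear orders agree if $\tilde e$ is close to $e_1$, and are reverse to each other if $\tilde e$ is close to $-e_1$. In both cases $q_N-q_1$ is parallel to $e_1$ and to $\tilde e$, so $\tilde e=\pm e_1$. If $\tilde e=e_1$, then $g$ preserves the orientation of $e_1^\perp$, and the arrangements are equal. If $\tilde e=-e_1$, it reverses this orientation, and the arrangements are opposite.
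\end{proof}

So the number of classes that we have found is at least half the number of arrangements. Let $\ell=n-\lceil\sqrt n\,\rceil-1$ be the number of light bodies.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $k_0=\lfloor(\log n)^{1/4}\rfloor$. By Theorem \ref{existence} and Lemma \ref{distinct}, the number of non-planar classes is at least
\[
\frac12\sum_{k=3}^{k_0}\binom{\ell}{k}(k-1)!\,(n-k)!=\frac{n!}{2}\,\sum_{k=3}^{k_0}\frac1k\,\prod_{p=0}^{k-1}\frac{\ell-p}{n-p}.
\]
Each product is $1-O(k_0/\sqrt n)$, and $\sum_{k=3}^{k_0}1/k=\frac14\log\log n+O(1)$. The right side is therefore $(\frac18-o(1))\,n!\log\log n$, with an error term which only depends on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $d=2$ there are $2\ell\,(n-1)!$ arrangements with $k=1$, and $\ell(\ell-1)(n-2)!$ with $k=2$. The number of non-collinear classes is thus at least
\[
\ell\,(n-1)!+\frac{\ell(\ell-1)}{2}\,(n-2)!=\Big(\frac32-O(n^{-1/2})\Big)\,n!\,.
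\]
Adding the $n!/2$ collinear classes gives $(2-O(n^{-1/2}))\,n!$, whereas $(3n-4)(n-1)!/2<\frac32\,n!$.
\end{proof}

\end{document}
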